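\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\uHF}{\underline{HF}}
\newcommand{\CPb}{\overline{\mathbb{C}P}^{2}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\done}{$\Diamond$\medskip}

\begin{document}

\title[Rational Blow Downs Along Arbitrary Plumbings]{Rational Blow Downs Along Arbitrary Negative Definite Plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent The rational blow down of R. Fintushel and R. Stern \cite{Fint}, extended by J. Park \cite{Park}, trades a chain of spheres in a closed four manifold for a rational homology ball with the same boundary. Its value is that the Seiberg-Witten invariants of the new manifold can be read from those of the old. L. Roberts \cite{Rob} proved the analogous statement for the Ozsv\'ath-Szab\'o invariant $\Phi$, in the following setting.

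\begin{defn}
Let $Y$ be a rational homology sphere, identified with the oriented boundary of both a rational homology ball $B$ and a negative definite four manifold $W$. For a compact connected $Z$ with $\partial Z=-Y$, put $X_B=Z\cup_Y B$ and $X_W=Z\cup_Y W$. We call $X_B$ a rational blow down of $X_W$, and $X_W$ a blow-up of $X_B$.
\end{defn}

\noindent Theorem 2 of \cite{Rob} says that each invariant of $X_B$ equals, up to sign, one invariant of $X_W$. It has two hypotheses. First, $W$ must be \emph{sleek}. This holds for plumbings with at most one bad vertex \cite{Plum} and for almost rational ones \cite{Nem}, and Roberts' proof also allows two bad vertices. Second, $HF^+_{red}(Y,\s)$ must lie in degrees below $-1$. This already excludes $\Sigma(2,3,7)$. The further examples treated by M. Michalogiorgaki \cite{Mich} are $L$-spaces.\\

\noindent Here we remove the second hypothesis, and for plumbings we remove the first as well. For \emph{every} negative definite plumbing of spheres along a forest, and for every sleek $W$, we prove (Theorem \ref{thm:main}) that
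$$
\Phi_{X_B,\,\uu_0\cup\vv}=\sum_K a_K\,\Phi_{X_W,\,\uu_0\cup K},\qquad \sum_K a_K=1,
$$
where the $a_K$ are integers that do not depend on $Z$. Under Roberts' hypotheses the sum has one term. Modulo $2$, his conclusion holds without them whenever $W$ is as above and $b_1(Z)=0$. Over $\Z$ the sum cannot be avoided: we construct rational homology balls bounded by $\Sigma(2,3,7)$ for which the $a_K$ are unbounded and the one term conclusion is false (Theorem \ref{thm:ex}).\\

\noindent The main step is to show that the top degree of $HF^-(Y,\s)$ is generated by the relative invariants of $W$ (Theorem \ref{thm:plumb}). For almost rational graphs this is contained in \cite{Plum}, \cite{Nem}, and A. Cavallo \cite{Cav} has used it, modulo $2$, to study the relative invariants of three Mazur manifolds. For general trees, I. Zemke \cite{Zem}, building on \cite{OSS}, identified $HF^-$ with lattice homology modulo $2$, and I. Khan \cite{Khan} deduced a formula for the correction term. However, the relative invariants of $W$ account only for the zeroth lattice homology, and the difficulty is to keep everything else out of the top degree. We do this over $\Z$ with an explicit Heegaard diagram, without using lattice homology.\\

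\noindent The first section sets up the relative invariants of rational homology balls, and the second treats plumbings. The formula and its consequences come next. We finish with examples, which show that neither its form nor its remaining hypotheses can be dispensed with. The properties of $\Phi$ that we use are collected in an appendix.

\section{Heegaard-Floer Classes of Rational Homology Balls}\label{sec:balls}

\noindent As in \cite{Rob}, we use integer coefficients and the conventions of \cite{Smoo}, so cobordism maps are defined up to sign. Let $\Theta$ generate $HF^-_{-2}(S^3)$. For a four manifold $V$ with boundary $Y$ and $\vv\in Spin^c(V)$, the relative invariant is
$$
\xi_{V,\vv}=F^-_{V-B^4,\vv}(\Theta)\in HF^-(Y,\vv|_Y).
$$

\begin{prop}\cite[Theorem 9.6 and its proof]{AbsG}\label{prop:inf}
Let $Y$ be a rational homology sphere, and let $b_1(V)=b_2^+(V)=0$. Then $F^\infty_{V-B^4,\vv}$ is an isomorphism of degree $(c_1(\vv)^2+b_2(V))/4$, and this number is at most $d(Y,\vv|_Y)$.
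\end{prop}

\noindent We call $(V,\vv)$ \emph{sharp} when equality holds. Applying the proposition with both orientations shows that every $Spin^c$ structure on a rational homology ball is sharp, with $d=0$.

For $\s\in Spin^c(Y)$ and $d=d(Y,\s)$, put
$$
H(Y,\s)=HF^-_{d-2}(Y,\s),\qquad \epsilon:H(Y,\s)\longrightarrow HF^\infty_{d-2}(Y,\s)\cong\Z,
$$
fixing the last isomorphism once and for all. If $(V,\vv)$ is sharp and restricts to $\s$, then $\xi_{V,\vv}\in H(Y,\s)$ and $\epsilon(\xi_{V,\vv})=\pm1$. \emph{We always choose the sign of $\xi_{V,\vv}$ so that $\epsilon(\xi_{V,\vv})=1$.} The kernel of $\epsilon$ is the reduced homology in degree $d-2$. Roberts' second hypothesis makes this kernel vanish, and then all sharp fillings have the same relative invariant.

\section{Heegaard-Floer Homology for Negative Definite Plumbings}

\begin{defn}
A negative definite $W$ with $b_1(W)=0$ and $\partial W=Y$ {\em spans} at $\s$ if the classes $\xi_{W,K}$, for the sharp $Spin^c$ structures $K$ extending $\s$, generate $H(Y,\s)$ modulo $\Z$-torsion.
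\end{defn}

\noindent When $W$ is simply connected we identify $K$ with its first Chern class, a characteristic vector.

\subsection{Sleek manifolds}
Let $W$ be built from $2$-handles. The map $T_W$ sends $\zeta\in HF^+(-Y,\s)$ to the function $K\mapsto F^+_{W,K}(\zeta)\in HF^+(S^3)$. It takes values in the group $\mathbb{H}^+$ of finitely supported functions satisfying certain $\Z[U]$-linear relations \cite{Plum}. Sleekness means that $T_W$ is a graded isomorphism onto $\mathbb{H}^+$ and that each $\s$ has a sharp extension.

\begin{lemma}\label{lem:sleek}
A sleek manifold spans at every $\s$.
\end{lemma}

\pf Suppose not. Then there are a prime $p$ and a homomorphism $f:H(Y,\s)\to\Z$, not divisible by $p$, with $p\mid f(\xi_{W,K})$ for all sharp $K$. By duality \cite[Theorem 3.5]{Smoo} and universal coefficients, $f$ is the pairing with some $\zeta\in HF^+_{-d}(-Y,\s)$. The value of $T_W(\zeta)$ at a sharp $K$ is $\pm f(\xi_{W,K})$ times the bottom generator of $HF^+(S^3)$. Its other values have negative degree and vanish. Since $HF^+(S^3)$ is torsion free, $\frac1pT_W(\zeta)$ again lies in $\mathbb{H}^+$. As $T_W$ is bijective, $p$ divides $\zeta$, and hence $f$. This is a contradiction. \done

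\subsection{Arbitrary plumbings}
Let $G$ be a negative definite forest with $n$ vertices and weights $m_v$. Let $W=W(G)$ be the plumbing and $Y=\partial W$. Orient the spheres so that adjacent ones meet positively. Any two such choices differ by a diffeomorphism of $W$. As in the algorithm of \cite{Plum}, call a characteristic vector $K$ \emph{initial} if
$$
m_v+2\le\langle K,v\rangle\le -m_v\qquad\text{for all } v.
$$
Let $\delta(\s)$ be the maximum of $(K^2+n)/4$ over all $K$ restricting to $\s$, and let $\mathcal{I}(\s)$ be the set of initial vectors that restrict to $\s$ and attain it.

\begin{thm}\label{thm:plumb}
For every negative definite forest and every $\s$, the group $HF^-(Y,\s)$ vanishes in degrees above $\delta(\s)-2$. In degree $\delta(\s)-2$ it is free abelian with basis $\{\xi_{W,K}:K\in\mathcal{I}(\s)\}$. In particular $d(Y,\s)=\delta(\s)$, and $W$ spans at $\s$.
\end{thm}

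\noindent The equality $d=\delta$ is, modulo $2$, the theorem of \cite{Khan}. Our proof borrows the winding regions and small triangles of \cite{Knot}. The idea of grading all generators of a diagram by characteristic vectors also appears in J. Greene's model for branched double covers \cite{Gre}.

\subsection{A Heegaard triple}
For each vertex choose a round disk $\Delta_v\subset\mathbb{R}^2$, with boundary $C_v$, and two points $v^+,v^-\in C_v$ lying on no other circle. We require:
\begin{itemize}
\item[(i)] if $v\ne w$ are not adjacent, then $C_v\cap C_w=\emptyset$;
\item[(ii)] if they are adjacent, then $C_v$ and $C_w$ cross, $v^+\in\Delta_w$, and $v^-\notin\Delta_w$.
\end{itemize}
To arrange this, start with one disk for each component of $G$, all disjoint, and add leaves one at a time. To attach $w$ to $v$, take $\Delta_w$ to be a disk about $v^+$ so small that it meets no circle except $C_v$. Put $w^+$ inside $\Delta_v$ and $w^-$ outside.

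Travel counterclockwise on $C_v$. Call the arc from $v^+$ to $v^-$ \emph{incoming} and the other arc \emph{outgoing}. For an edge $f=vw$, put $\Omega_f=\Delta_v\cup\Delta_w$, and let $p_f,q_f$ be the two crossings (Figure \ref{fig}). The boundary of $\Omega_f$ passes through $v^-$ and $w^-$ and avoids $v^+$ and $w^+$. So at each crossing an outgoing arc meets an incoming one. Thus the incoming arcs are pairwise disjoint, as are the outgoing ones.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\fill[gray!20] (-0.7,0) circle (1.2);
\fill[gray!20] (0.7,0) circle (1.2);
\draw[thick] (0.5,0) arc (0:180:1.2);
\draw[thick,dashed] (-1.9,0) arc (180:360:1.2);
\draw[thick] (-0.5,0) arc (180:360:1.2);
\draw[thick,dashed] (1.9,0) arc (0:180:1.2);
\foreach \a in {-1.9,-0.5,0.5,1.9} {\draw[fill=white] (\a,0) circle (0.11);}
\node at (-2.3,0) {$v^-$}; \node at (0.92,0) {$v^+$};
\node at (-0.92,0) {$w^+$}; \node at (2.35,0) {$w^-$};
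\node at (0,1.32) {$p_f$}; \node at (0,-1.35) {$q_f$};
\end{tikzpicture}
\caption{The domain $\Omega_f$ of an edge. Incoming arcs are solid.}\label{fig}
\end{figure}

Cut a small hole around each $v^\pm$ in $S^2=\mathbb{R}^2\cup\{z\}$. Glue the two holes of each vertex so that both of its arcs close up. The result is an oriented surface $\Sigma$ of genus $n$. Let $\beta_v$ be the glued circle. One family of arcs gives curves $\alpha_v$ and the other gives curves $\gamma_v$. Assign the names so that (incoming, $\beta$, outgoing) is the cyclic order in which the oriented boundary of a holomorphic triangle meets the three families.

Finally, twist $\gamma_v$ a total of $|m_v|$ times in a thin collar $A_v$ of the hole $v^+$. Then $\alpha_v\cap\gamma_v$ consists of $|m_v|$ points, all in $A_v$. Each is the apex of an immersed triangle in $A_v$ with base on $\beta_v$, which lifts to an embedded triangle in the universal cover of $A_v$. Twist in the direction that makes these triangles positive. By the Riemann mapping theorem, a class consisting of one such triangle in each collar has holomorphic count $\pm1$.

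\begin{lemma}
The triple $(\Sigma,\alpha,\beta,\gamma,z)$ represents the cobordism $W-B^4$.
\end{lemma}

\pf Embed $\Sigma$ in $S^3$, with the handle of $v$ a tube running above its $\alpha$-arc. Then $\alpha_v$ bounds a disk under the tube and $\beta_v$ bounds a cross section. The curve $\gamma_v$ is a longitude of the knot $L_v$ obtained from $C_v$ by lifting its $\alpha$-arc. So the triple is subordinate to $\bigcup L_v$. A new leaf $w$ at $v$ passes under one arc of $C_v$ and over the other, so $L_w$ is a meridian of $L_v$. Thus we have the plumbing link.

Before twisting, $\gamma_v$ misses $\alpha_v$ and gives the framing $0$. Afterwards the framing is $\pm|m_v|$. The sign depends only on the picture in $A_v$. It is negative, because for a one vertex graph the positive triangles make $F^\infty$ nonzero, which is impossible if $b_2^+>0$ \cite[Lemma 8.2]{Smoo}. \done

\noindent There are unique points $\theta\in\mathbb{T}_\alpha\cap\mathbb{T}_\beta$ and $\theta'\in\mathbb{T}_\beta\cap\mathbb{T}_\gamma$. All three boundary manifolds of the triple are rational homology spheres, so admissibility is automatic. For $\psi\in\pi_2(\theta,\theta',\x)$ with $n_z(\psi)=0$, let $K(\psi)$ be the Chern class of its $Spin^c$ structure. The absolute grading \cite[\S7]{Smoo} is
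\begin{equation}\label{eq:gr}
\gr(\x)=\frac{K(\psi)^2+n}{4}-\mu(\psi).
\end{equation}

A generator $\x\in\mathbb{T}_\alpha\cap\mathbb{T}_\gamma$ gives a permutation moving each vertex to itself or to a neighbor. Since $G$ has no cycles, this is a product of transpositions along a set $\mathcal{M}(\x)$ of disjoint edges. So $\x$ consists of the points $p_f,q_f$ for $f\in\mathcal{M}(\x)$, together with one point $x_v\in A_v$ for each unmatched $v$. Let $\tau_v$ be the triangle in $A_v$ with apex $x_v$. Regard $\Omega_f$, with the holes removed, as a domain in $\Sigma$, and put
$$
\psi_\x=\sum_{v\ \mathrm{unmatched}}\tau_v+\sum_{f\in\mathcal{M}(\x)}\Omega_f .
$$
The outer boundary of $\Omega_f$ reads (incoming, $\beta$, outgoing) twice, and its other boundary components are whole $\beta$-circles. Hence $\psi_\x\in\pi_2(\theta,\theta',\x)$, and $n_z(\psi_\x)=0$.

\subsection{Gradings}
Call $\psi\in\pi_2(\theta,\theta',\x)$ \emph{one sided} if, for each $u$, its boundary in $\alpha_u\cup\gamma_u$ approaches $\beta_u$ through only one of the holes $u^\pm$. We call that hole \emph{used}. Around the unused hole $\psi$ has a constant multiplicity $b_u(\psi)$. Write $e$ for the Euler measure and $n_\x$ for the sum of the average multiplicities at the points of $\x$.

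\begin{lemma}\label{lem:index}
If $\psi$ is one sided, then $\mu(\psi)=e(\psi)+n_\x(\psi)+\sum_ub_u(\psi)-n/2$.
\end{lemma}

\pf S. Sarkar's formula \cite[Theorem 4.1]{Sar} reads
$$
\mu(\psi)=e(\psi)+n_\x(\psi)+n_\theta(\psi)+\partial_\gamma\psi\cdot\partial_\beta\psi-n/2 .
$$
The intersection number is averaged over the four small displacements, and is $-1/4$ for an embedded triangle. Around the used hole of $u$ the multiplicities are $s$ and $s+1$ for some $s$. Put $\bar s=s+\frac12$. The point of $\theta$ on $\beta_u$ contributes $(\bar s+b_u)/2$. At the point of $\theta'$ on $\beta_u$, the chains $\partial_\beta\psi$ and $\partial_\gamma\psi$ have average multiplicities $\bar s-b_u$ and $\frac12$. They contribute $-(\bar s-b_u)/2$, the sign being that of the embedded triangle, where $s=b_u=0$. The two contributions add to $b_u$. \done

\begin{lemma}\label{lem:bound}
We have $\mu(\psi_\x)\ge|\mathcal{M}(\x)|$, and $\mu(\psi_\x)=0$ if $\mathcal{M}(\x)=\emptyset$.
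\end{lemma}

\pf The class $\psi_\x$ is one sided. It uses $u^+$ if $u$ is unmatched and $u^-$ if $u$ is matched. We evaluate $\nu=e+n_\x+\sum b_u$ on each summand. First, $\nu(\tau_v)=\frac14+\frac14=\frac12$.

Now let $f=vw\in\mathcal{M}(\x)$, and let $h$ be the number of holes in the interior of $\Delta_v\cup\Delta_w$. The domain $\Omega_f$ has four convex corners and two concave ones, so $e(\Omega_f)=\frac12-h$. The term $\sum b_u$ cancels the unused holes, among them $v^+$ and $w^+$. The points $p_f,q_f$ contribute $\frac34$ each to $n_\x$. Hence
$$
\nu(\Omega_f)=2+\#\{\text{other points of $\x$ in }\Omega_f\}-\#\{\text{used holes of other vertices in }\Omega_f\}.
$$
An unmatched $u$ contributes nothing, since $x_u\in\Omega_f$ exactly when $u^+\in\Omega_f$. Consider another edge $f'=uu'$ of $\mathcal{M}(\x)$. Suppose one of its used holes lies in $\Omega_f$, say $u^-\in\Delta_v$. By (ii), $u$ is not adjacent to $v$, so by (i) all of $C_u$ lies in $\Delta_v$. Then both $p_{f'}$ and $q_{f'}$ lie in $\Omega_f$. So the contribution of $f'$ is never negative, and $\nu(\Omega_f)\ge2$.

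With $k=|\mathcal{M}(\x)|$, Lemma \ref{lem:index} gives $\mu(\psi_\x)\ge\frac12(n-2k)+2k-\frac n2=k$, with equality if $k=0$. \done

\noindent The triply periodic domains with $n_z=0$ have a basis $\{P_v\}$, where $P_v$ agrees with $\Delta_v$ outside $A_v$. Orient the sphere $v$ so that $K(\psi+P_v)=K(\psi)+2PD[v]$. For $P=\sum c_vP_v$ and $c=\sum c_vv$, equation (\ref{eq:gr}) gives
\begin{equation}\label{eq:per}
\mu(\psi+P)-\mu(\psi)=\langle K(\psi),c\rangle+c\cdot c .
\end{equation}

\begin{lemma}\label{lem:init}
With these orientations adjacent spheres meet positively. The map $\x\mapsto K_\x=K(\psi_\x)$ is a bijection from the generators with $\mathcal{M}(\x)=\emptyset$ to the initial vectors.
\end{lemma}

\pf Let $k_v\in\{0,\dots,|m_v|-1\}$ be the number of points of $\alpha_v\cap\gamma_v$ farther from $\beta_v$ than $x_v$. In $\tau_v+P_v$ the $\alpha$ and $\gamma$ boundary between $x_v$ and the hole $v^+$ cancels. So $\psi_\x+P_v$ is one sided and uses $v^-$.

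When $k_v=0$, the domain $\tau_v+P_v$ vanishes around the hole $v^+$. Each step of $x_v$ toward $\beta_v$ lowers the multiplicities of $\tau_v$ there by one. Thus $b_v=-k_v$, and the average multiplicity at $x_v$ is $\frac14-k_v$. Next, $e(P_v)$ is minus the number of holes $u^\pm$, $u\ne v$, inside $\Delta_v$. A hole $u^+$ is compensated by the multiplicity at $x_u$, and a hole $u^-$ by $b_u$. Lemma \ref{lem:index} therefore gives $\mu(\psi_\x+P_v)=-2k_v$. By (\ref{eq:per}), $\langle K_\x,v\rangle=-m_v-2k_v$, and this is the asserted bijection.

For adjacent $v,w$, the class $\psi_\x+P_v+P_w$ uses both $v^-$ and $w^-$. The count is as before, except that $P_v$ now contributes to $b_w$ its multiplicity $1$ at $w^+$, rather than its multiplicity $0$ at $w^-$. The same holds with $v$ and $w$ exchanged. So the index is $-2k_v-2k_w+2$, and (\ref{eq:per}) gives $v\cdot w=1$. \done

\noindent{\bf Proof of Theorem \ref{thm:plumb}:} Write $\delta=\delta(\s)$. By (\ref{eq:gr}) and Lemma \ref{lem:bound}, every generator in the class $\s$ has
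$$
\gr(\x)\le\delta-|\mathcal{M}(\x)| .
$$
The complex $CF^-(Y,\s)$ is generated by the $[\x,i]$ with $i<0$, in degree $\gr(\x)+2i$. So it vanishes above degree $\delta-2$. By Lemma \ref{lem:init}, its part in degree $\delta-2$ has as basis the $[\x,-1]$ with $\mathcal{M}(\x)=\emptyset$ and $K_\x\in\mathcal{I}(\s)$.

For such an $\x$, consider the cycle representing $\xi_{W,K_\x}$. Its coefficient on a basis element $[\y,-1]$ is the holomorphic count of
$$
\psi=\psi_\y+\sum c_vP_v,\qquad\text{where }\ K_\x=K_\y+2\sum c_vPD[v].
$$
If $\y=\x$, then $\psi=\psi_\x$ and the count is $\pm1$. If $\y\ne\x$ and the count is nonzero, then $\psi\ge0$. Away from the holes and collars $\psi$ equals $\sum c_v\Delta_v$, which is then nonnegative and not identically zero. Define a linear function $\ell$ on $H^2(W;\mathbb{R})$ by letting $\ell(PD[v])$ be the area of $\Delta_v$ outside the holes and collars. We have shown that $\ell(K_\x)>\ell(K_\y)$.

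So the matrix expressing these cycles in the basis is triangular with diagonal entries $\pm1$. The cycles therefore form a basis of the chain group in degree $\delta-2$. There are no boundaries in that degree, so they form a basis of the homology. Finally, $d\ge\delta$ by Proposition \ref{prop:inf}, and $d\le\delta$ by the vanishing above degree $\delta-2$. \done

\section{The Effect of a Blow-up}

\begin{thm}\label{thm:main}
Let $B$ be a rational homology ball with boundary $Y$, let $\vv\in Spin^c(B)$, and put $\s=\vv|_Y$. Let $W$ be a negative definite four manifold with boundary $Y$ which is one of the following:
\begin{enumerate}
\item a plumbing of spheres along any negative definite forest;
\item a sleek manifold;
\item more generally, any manifold that spans at $\s$.
\end{enumerate}
Then there are integers $a_K$, indexed by the $K\in Spin^c(W)$ with $K|_Y=\s$ and $K^2=-b_2(W)$, such that $\sum a_K=1$ and
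\begin{equation}\label{eq:main}
\Phi_{X_B,\,\uu_0\cup\vv}=\sum_Ka_K\,\Phi_{X_W,\,\uu_0\cup K}
\end{equation}
for every $Z$ with $\partial Z=-Y$ and $b_2^+(Z)>1$, and every $\uu_0\in Spin^c(Z)$ extending $\s$. In case {\rm(1)} the sum may be restricted to $\mathcal{I}(\s)$.
\end{thm}

\noindent{\bf Note:}
\begin{enumerate}
\item Nothing is assumed about $HF_{red}(Y,\s)$. The identification of $\partial W$ with $\partial B$ is arbitrary, and the $a_K$ may depend on it.
\item Both sides are functions on $\mathbb{A}(Z)=\Z[U]\otimes\Lambda^*(H_1(Z)/\mathrm{Tors})$. Their signs are fixed together by equation (\ref{eq:glue}) of the appendix and the normalization $\epsilon=1$.
\item The proof applies with any sharp $(V,\vv)$ in place of $(B,\vv)$. The sum then runs over the sharp $K$.
\end{enumerate}
\medskip

\pf By Theorem \ref{thm:plumb} and Lemma \ref{lem:sleek}, $W$ spans at $\s$ in all cases. Since $d(Y,\s)=0$, the sharp $K$ are those with $K^2=-b_2(W)$. The class $\xi_{B,\vv}$ lies in $H(Y,\s)$, so
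$$
\xi_{B,\vv}=\sum a_K\,\xi_{W,K}+(\Z\text{-torsion}).
$$
In case (1) there is no torsion, and we take the coordinates in the basis of Theorem \ref{thm:plumb}. Applying $\epsilon$ gives $\sum a_K=1$. For $h\in\mathbb{A}(Z)$, the homomorphism $\Phi_{Z,\uu_0}(h\otimes\,\cdot\,)$ takes values in $\Z$ and so kills torsion. Applying it gives (\ref{eq:main}), by (\ref{eq:glue}). \done

\begin{cor}\label{cor:one}
In the setting of Theorem \ref{thm:main}:
\begin{enumerate}
\item If $HF^+_{red}(Y,\s)$ vanishes in degree $-1$, then $\Phi_{X_B,\uu_0\cup\vv}=\Phi_{X_W,\uu_0\cup K}$ for every sharp $K$ extending $\s$. For a plumbing this hypothesis holds exactly when $\mathcal{I}(\s)$ has one element.
\item With no hypothesis on $HF_{red}$, if $b_1(Z)=0$ then some sharp $K$ satisfies $\Phi_{X_B,\uu_0\cup\vv}\equiv\Phi_{X_W,\uu_0\cup K}\pmod 2$.
\end{enumerate}
\end{cor}

\pf The group in (1) is isomorphic to $\ker\epsilon$. If it vanishes, then $\xi_{B,\vv}=\xi_{W,K}$. For a plumbing it is free of rank $|\mathcal{I}(\s)|-1$. In (2), all the invariants are supported on the same power of $U$, so each is a single integer. If every term $\Phi_{X_W,\uu_0\cup K}$ had the parity opposite to $\Phi_{X_B,\uu_0\cup\vv}$, then so would their combination with $\sum a_K=1$. \done

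\noindent Part (1) contains Theorem 2 of \cite{Rob}.

\section{Basic Classes and Simple Type}

\noindent A \emph{basic class} is a $Spin^c$ structure with $\Phi\not\equiv0$. A manifold has \emph{simple type} if all its basic classes have $D(X,\uu)=0$, with $D$ as in the appendix.

\begin{cor}
Let $W$ be a negative definite plumbing along a forest, or a sleek manifold, and let $b_2^+(Z)>1$. Every basic class of $X_B$ agrees on $Z$ with a basic class of $X_W$ having the same value of $D$. Thus, if $X_W$ has simple type, so does $X_B$. If $X_B$ is symplectic, then $X_W$ is not a connected sum of two manifolds with $b_2^+>0$.
\end{cor}

\pf A negative definite piece $V$ enters $4D$ only through $c_1^2+b_2(V)$. This is zero both for $B$ and for the $K$ in (\ref{eq:main}). If the left side of (\ref{eq:main}) is nonzero, so is some term on the right. The last claim follows from (A2) and (A3). \done

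\section{Examples}

\subsection{Graphs with many bad vertices}
Take a negative definite tree whose boundary bounds a rational homology ball, such as one of Park's chains. At any vertex, lower the weight by one and attach two leaves of weight $-2$. The new tree is negative definite, and its boundary is rationally homology cobordant to the old one \cite{Ace}. The move raises $\deg(v)+m_v$ by one, and $v$ is bad when this number is positive. Repeating it gives trees with arbitrarily many bad vertices, each of which can be rationally blown down. Theorem \ref{thm:main} applies to all of them.

\subsection{The sum cannot be replaced by one term}
Let $W$ be the plumbing with a central $-1$ sphere meeting spheres of square $-2$, $-3$ and $-7$. It is sleek, and its boundary is $Y=\Sigma(2,3,7)$.

\begin{thm}\label{thm:ex}
There are a four manifold $Z$ with $\partial Z=-Y$ and $b_2^+(Z)>1$, rational homology balls $B_k$ with boundary $Y$, and $Spin^c$ structures $\uu_k$ on $Z\cup B_k$, such that
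$$
|\Phi_{Z\cup B_k,\,\uu_k}(1)|>3^k/2\qquad\text{for all }k\ge0 .
$$
For large $k$, no $Spin^c$ structure on $Z\cup W$ has invariant $\pm\Phi_{Z\cup B_k,\,\uu_k}$. Thus the theorem of \cite{Rob} becomes false if its hypothesis on $HF^+_{red}$ is deleted.
\end{thm}

\noindent The ball $B_0$ comes from A. Kawauchi's construction \cite{Kaw} for the figure eight knot. That $Y$ bounds a rational homology ball is due to Fintushel and Stern \cite{FS84}. We obtain $B_k$ by their knot surgery \cite{FS98}, performed on a torus of order two in homology. T. Mark's knot surgery formula for $\Phi$ \cite{Mark} is proved modulo $2$ and for tori of infinite order, so it does not see this change. Lemma \ref{lem:lambda} below supplies what we need over $\Z$.\\

\noindent{\bf I. The manifold $Z$.} The set $\mathcal{I}$ consists of $(1,0,-1,-5)$ and $(1,0,-1,-3)$, so $H=HF^-_{-2}(Y)\cong\Z^2$. The manifold $Y$ also bounds the trace $S$ of $-1$ surgery on the right-handed trefoil. This has two sharp structures, conjugate to each other, with relative invariants $\eta_+,\eta_-\in H$.

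A Legendrian trefoil with $tb=0$ and $rot=1$ makes $S$ a Stein domain whose $Spin^c$ structure is one of the two, say the one giving $\eta_+$. By \cite{LM}, $S$ embeds symplectically in a closed symplectic $(X,\omega)$ with $b_2^+>1$. Let $Z=X-S$, and let $\uu_0$ be the restriction of the canonical $Spin^c$ structure. The two sharp extensions of $\uu_0$ differ by the dual of a class in $H_2(S)$, on which $\omega$ vanishes. By (A3), the function $\phi=\Phi_{Z,\uu_0}(1\otimes\,\cdot\,)$ satisfies
$$
\phi(\eta_+)=\pm1,\qquad\phi(\eta_-)=0 .
$$
Hence $(\epsilon,\phi):H\to\Z^2$ is an isomorphism, and $\eta_+,\eta_-$ is a basis of $H$.\\

\noindent{\bf II. The balls.} Let $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The torus bundle $M$ with monodromy $A^2$ is $0$-surgery on the figure eight knot. Call its fiber $T$. It is the orientation double cover of the bundle with monodromy $A$, so it bounds a twisted $I$-bundle $N$ over that bundle. Since $\det A=\det(A-1)=-1$, the Wang sequence gives $H_1(N)=\Z$, $H_2(N)=\Z/2$ generated by $T$, and $H_3(N)=0$. The meridian of the knot is twice a generator of $H_1(N)$.

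A $-1$ framed handle on this meridian is a cobordism $C$ from $M$ to $+1$ surgery on the knot, which is $Y$. Let $E$ be the result of knot surgery on a fiber in $M\times I$, using the trefoil. It is a homology cobordism from $M$ to itself. Put
$$
B_k=N\cup\underbrace{E\cup\dots\cup E}_{k}\cup\,C .
$$
This is a rational homology ball with $H^2(B_k)=\Z/2$, generated by $PD[T]$. So it has two $Spin^c$ structures.

Write the relative invariant of one of them as $\xi_k=a_k\eta_++(1-a_k)\eta_-$. By conjugation invariance, the conjugate structure has invariant $\xi_k'=(1-a_k)\eta_++a_k\eta_-$. As $\xi'_k\neq\xi_k$, the conjugate is the other structure. We have
\begin{equation}\label{eq:diff}
\xi_k-\xi_k'=(2a_k-1)(\eta_+-\eta_-)\ne0 .
\end{equation}

\noindent{\bf III. The map induced by $E$.} We use twisted coefficients in $R=\Z[t,t^{-1}]$, as recalled in (A4). We claim that $\uHF^-_{red}(M)\cong R$. The group $HF^+(Y)$ is a tower starting in degree $0$, plus $\Z$ in degree $-1$ \cite[\S8]{AbsG}. The twisted surgery sequence \cite[Theorem 9.21]{Prop} relates $\uHF^+(M)$ to a map $HF^+(Y)\otimes R\to HF^+(S^3)\otimes R$. This map kills the summand of odd degree. It is injective on the tower, where its leading term is $\pm t^j(1\pm t)$. So $\uHF^+(M)$ is an extension of $R$, on which $U$ vanishes, by a $U$-divisible module. This proves the claim.

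Hence $E$, with its torsion $Spin^c$ structure, acts on $\uHF^-_{red}(M)$ as multiplication by some $\lambda\in R$, defined up to a unit.

\begin{lemma}\label{lem:lambda}
$|\lambda(-1)|\ge3$.
\end{lemma}

\pf Let $a,b$ be the standard Dehn twists of the torus, so that $(ab)^6=1$. The words $(ab)^5aa=b^{-1}a$ and $(ba)^5bb=a^{-1}b$ are mutually inverse and have trace $3$. They define Lefschetz fibrations $Z_1,Z_2$ over the disk, whose union along $M$ is a $K3$ surface. Conjugation by $aba$ exchanges the two words, so $Z_1\cong Z_2$, and each has $b_2^+=1$. Give all pieces their spin structures, and put $X'=Z_1\cup E\cup Z_2$.

The manifold $X'$ is knot surgery on a fiber of $K3$ with a fibered knot of genus one. It is symplectic, with canonical class $2PD[T]$ \cite{FS98}. Let $\s_0$ be its spin structure. By (A3) and conjugation, $\Phi_{X',\s_0+jPD[T]}$ is $\pm1$ for $|j|=1$ and zero for $|j|>1$. For $K3$, only $j=0$ contributes, with value $\pm1$. By (A4), the pairing $(\Psi_{Z_1},\Psi_{Z_2})$ is a unit of $R$. Since $\Psi_{Z_1\cup E}=\lambda\Psi_{Z_1}$, we get, up to a unit,
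$$
\lambda=(\Psi_{Z_1\cup E},\Psi_{Z_2})=t+c\pm t^{-1}\qquad\text{for some }c\in\Z .
$$

Next we show that $\lambda(1)=\pm1$. The first two letters of the word for $Z_1$ define a cusp neighborhood $V\subset Z_1$, which is the trace of $0$-surgery on the right-handed trefoil. Moving the torus through regular fibers, we may do the knot surgery inside $V$. Call the result $V'$. The left-handed trefoil is unknotted by changing one negative crossing, so it bounds a null-homologous disk in punctured $\CPb$. Thus $V$ embeds in $\CPb$ with $T$ null-homologous. Let $Q$ be the complement.

Both $V\cup Q$ and $V'\cup Q$ have the homology and intersection form of $\CPb$. Give them $Spin^c$ structures with $c_1^2=-1$. The composition law along $\partial V$ has a single term, because $PD[T]=0$. So by Proposition \ref{prop:inf}, the untwisted map $F^-_Q$ sends both $\xi_V$ and $\xi_{V'}$ to $\pm\Theta$. These classes lie in $HF^-_{-5/2}(\partial V)$, which is $\Z$ by \cite[\S8]{AbsG}. Hence $\xi_{V'}=\pm\xi_V$.

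Now compose with $Z_1-V$. Again there is a single term, since $PD[T]=0$ in $H^2(Z_1)$. So $Z_1$ and $Z_1\cup E$ have the same untwisted relative invariant, up to sign. Setting $t=1$ in the pairing gives $\lambda(1)=\pm1$.

Finally, conjugation gives $\lambda(t^{-1})=\pm t^j\lambda(t)$. The form of $\lambda$ forces $j=0$, and $\lambda(1)\ne0$ forces the sign $+$. Thus $\lambda=t+c+t^{-1}$ with $c=-1$ or $c=-3$, and $|\lambda(-1)|$ is $3$ or $5$. \done

\noindent{\bf Proof of Theorem \ref{thm:ex}:} The map $H^1(N)\to H^1(M)$ is multiplication by $2$, so the twisted relative invariant $\Psi_N$ has coefficients in $R/(t^2-1)$. By (A4),
$$
F_C\circ F_E^{\,k}(\Psi_N)=\pm\xi_k\pm t\,\xi_k'\in H\otimes R/(t^2-1),
$$
up to a unit. Change coefficients to the module $\Q_-$, which is $\Q$ with $t$ acting as $-1$. The quotient of $\uHF^-(M)$ by its reduced part embeds in $\uHF^\infty(M)$, where $t$ acts as $1$. So the universal coefficient theorem over $\Q[t,t^{-1}]$ gives
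$$
HF^-(M;\Q_-)=\uHF^-_{red}(M)\otimes_R\Q_-\cong\Q ,
$$
and $E$ acts on this by $\pm\lambda(-1)$. Therefore, for some choice of signs,
$$
\xi_k\pm\xi_k'=\pm\lambda(-1)^k(\xi_0\pm\xi_0') .
$$
Let $k\ge1$ and apply $\epsilon$. The left side becomes $0$ or $2$, and the right side becomes $0$ or $\pm2\lambda(-1)^k$. By Lemma \ref{lem:lambda} both are zero, so both expressions are differences. By (\ref{eq:diff}),
$$
|2a_k-1|=|\lambda(-1)|^k\,|2a_0-1|\ge3^k .
$$
The last inequality also holds for $k=0$. The two extensions of $\uu_0$ to $Z\cup B_k$ have invariants $\phi(\xi_k)=\pm a_k$ and $\phi(\xi'_k)=\pm(1-a_k)$. One of these exceeds $3^k/2$ in absolute value. The manifold $Z\cup W$ does not depend on $k$ and has finitely many basic classes, which gives the remaining claims. \done

\subsection{Other fillings}\ \\

\noindent{\bf I.} Some hypothesis on $W$ beyond sharpness is needed. Twisting S. Akbulut's cork \cite{Akb} turns $K3\#\CPb$ into $3\,\mathbb{C}P^2\#20\,\CPb$. Take $B$ to be the cork and $W$ its twisted copy. Then $W$ is sharp, $X_B$ has basic classes, and $X_W$ has none.\\

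\noindent{\bf II.} The ball can be replaced by any sharp filling, but not by an arbitrary negative definite one. The $K3$ surface contains three disjoint nuclei \cite{GM}. Let $Z$ be their boundary sum and $V$ its complement. Then $V$ is negative definite with $b_2=16$, and $\partial V=\#^3\Sigma(2,3,11)$ has $d=6$. So the spin structure on $V$ misses being sharp by the least possible amount. Replacing $V$ by a plumbing along three trees gives a connected sum of three manifolds with $b_2^+=1$. All its invariants vanish, while those of $K3$ do not.\\

\noindent We have not proved the Seiberg-Witten analog of Theorem \ref{thm:main}. Nor do we know whether one term always suffices when $B$ is an \emph{integer} homology ball, since the proof of Theorem \ref{thm:ex} depends on torsion in $H_2(B)$.

\appendix

\section{Properties of the Four-Manifold Invariants}

\noindent{\bf (A1)} \cite{Smoo}; see also the appendix of \cite{Rob}. Let $X$ be closed with $b_2^+>1$. The invariant $\Phi_{X,\uu}:\mathbb{A}(X)\to\Z$ is defined up to sign and is supported in degree
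$$
D(X,\uu)=\tfrac14\big(c_1(\uu)^2-2\chi(X)-3\sigma(X)\big).
$$
It is nonzero for only finitely many $\uu$. Both $\Phi$ and the cobordism maps are compatible with conjugation of $Spin^c$ structures, up to sign.

Suppose $\partial Z=-Y$ is a rational homology sphere and $b_2^+(Z)>1$. The mixed map defines a homomorphism $\Phi_{Z,\uu_0}:\mathbb{A}(Z)\otimes HF^-(Y,\s)\to\Z$, up to one overall sign, which we fix. Let $\partial V=Y$ and $b_1(V)=0$. Then $\mathbb{A}(Z\cup V)=\mathbb{A}(Z)$, and $Spin^c$ structures glue uniquely along $Y$. An admissible cut can be chosen inside $Z$. The composition law then gives
\begin{equation}\label{eq:glue}
\Phi_{Z\cup V,\,\uu_0\cup\vv}(h)=\Phi_{Z,\uu_0}(h\otimes\xi_{V,\vv})
\end{equation}
for a suitable choice of the sign of the left side.\\

\noindent{\bf (A2)} \cite{Smoo}. A connected sum of two manifolds with $b_2^+>0$ has $\Phi\equiv0$.\\

\noindent{\bf (A3)} \cite[Theorem 1.1]{Symp}. Let $(X,\omega)$ be closed and symplectic, with $b_2^+>1$ and canonical $Spin^c$ structure $\mathfrak{k}$. Then $\Phi_{X,\mathfrak{k}}=\pm1$. Every other basic class $\uu$ satisfies $c_1(\uu)\cdot\omega>c_1(\mathfrak{k})\cdot\omega$.\\

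\noindent{\bf (A4)} Let $H_1(M)=\Z$, let $T$ generate $H_2(M)$, and put $R=\Z[H^1(M)]=\Z[t,t^{-1}]$. We write $\uHF(M)$ for the Floer homology of the torsion $Spin^c$ structure with coefficients in $R$. The element $t$ acts trivially on $\uHF^\infty(M)$ \cite[Theorem 10.12]{Prop}. Twisted cobordism maps are defined up to $\pm t^j$ and are natural in the coefficient module. Setting $t=1$ recovers the untwisted maps. Conjugation acts antilinearly and commutes with the twisted maps up to units \cite[\S6]{JM}.

A manifold $V_1$ bounded by $M$ has a relative invariant $\Psi_{V_1}$ with coefficients in $\Z[H^1(M)/H^1(V_1)]$. Let $V_2$ be a cobordism from $M$ to a homology sphere, and put $V=V_1\cup V_2$. The twisted composition law \cite[Theorem 3.9]{Smoo}, \cite[\S2]{JM} gives, up to a unit,
$$
F_{V_2}(\Psi_{V_1})=\sum_j\pm\,\xi_{V,\,\vv+jPD[T]}\;t^j,
$$
where $j$ is taken modulo the order of $PD[T]$ in $H^2(V)$.

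If $X=Z_1\cup_MZ_2$ is closed and both $b_2^+(Z_i)\ge1$, then the $\Psi_{Z_i}$ lie in reduced homology. There is a pairing, $R$-linear in the first variable, with
$$
(\Psi_{Z_1},\Psi_{Z_2})=\sum_j\pm\,\Phi_{X,\,\uu+jPD[T]}(1)\;t^j
$$
up to a unit \cite[Theorem 1.5]{JM}.

\end{document}
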